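\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\title{On the maximum diameter of Eulerian digraphs of given girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dankelmann [\emph{J. Combin. Theory} {\bf B 94} (2005), 183--186] determined, up to an additive constant, the maximum diameter of an Eulerian digraph of order $n$ and minimum degree $\delta$ with no cycle of length two. We find the best coefficient of $\frac n\delta$ for every sufficiently large girth $g$: the diameter is at most $\bigl(1+\sqrt{2/(g-1)}\bigr)\frac{n}{\delta}+6g$. For every $g\ge3$ we construct regular digraphs that approach this coefficient as $\delta\to\infty$. In particular, chains of small blocks, which give the right coefficient for $g=2$ and $g=3$, are beaten for every $g\ge4$.
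\end{abstract}
\maketitle

\section{Introduction}

A connected graph of order $n$ and minimum degree $\delta$ has diameter at most $\frac{3n}{\delta+1}+O(1)$ \cite{EPPT,Moon}. Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} asked how much this improves when the dense pieces of the extremal graphs are forbidden, and studied forbidden cliques and forbidden short cycles. Czabarka, Singgih and Sz\'ekely \cite{CSS} disproved their conjecture for $K_{2r}$-free graphs, and showed that the best coefficient of $\frac n\delta$ for $k$-colorable graphs is $3-\Theta(\frac1k)$. See \cite{CJ,CSmS} for later work.

This paper is about the directed version of the question. Digraphs have no loops or parallel arcs, and paths and cycles are directed. The \emph{girth} is the length of a shortest cycle. A digraph is \emph{Eulerian} if it is strongly connected and every vertex has equal in-degree and out-degree, which we call its \emph{degree}. Connected graphs are the symmetric Eulerian digraphs. The bound above fails for general strongly connected digraphs, but Knyazev \cite{Kny} and Soares \cite{Soa} showed that it holds for Eulerian ones:

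\begin{theorem}\label{th:old}
If $G$ is an Eulerian digraph of order $n$ and minimum degree $\delta$, then $\diam(G)\le\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

For girth at least $3$, Knyazev (as quoted in \cite{Dan}) proved the upper bound $\frac{5n}{2\delta+2}$ and constructed examples of diameter greater than $\frac{4n}{2\delta+1}-4$. Dankelmann closed the gap:

\begin{theorem}\cite{Dan}\label{th:dan}
If $G$ is an Eulerian digraph of order $n$, minimum degree $\delta$ and girth at least $3$, then $\diam(G)\le\frac{4n}{2\delta+1}+2$.
\end{theorem}

Let $c_g$ be the infimum of the numbers $c$ such that, for every fixed $\delta$, Eulerian digraphs of girth at least $g$ and minimum degree at least $\delta$ have diameter at most $c\frac n\delta+O(1)$. Thus $c_2=3$ and $c_3=2$. We know of no earlier determination of $c_g$ for any $g\ge4$.

The two known values suggest that $c_g=\frac{g+1}{g-1}$. This is the coefficient of a chain of circulant digraphs (Section~\ref{sec:layers}), and by the conjectures of Behzad, Chartrand and Wall \cite{BCW} and of Caccetta and H\"aggkvist \cite{CH}, essentially no smaller blocks exist. Section~\ref{sec:constr} shows that this guess is wrong for every $g\ge4$.

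\begin{theorem}\label{th:lower}
Let $g\ge3$ and $\delta\ge1+\sqrt{g-1}$ be fixed. There are $\delta$-regular Eulerian digraphs of girth at least $g$, of arbitrarily large order $n$, with diameter at least $\frac n\ell-O(1)$, where
\[\ell<\frac{\delta}{1+\sqrt{2/(g-1)}}+\frac32 .\]
\end{theorem}

Our main result is the matching upper bound.

\begin{theorem}\label{th:main}
There is a $g_0$ such that for every $g\ge g_0$ and $\delta\ge1$, every Eulerian digraph $G$ of order $n$, minimum degree at least $\delta$ and girth at least $g$ satisfies
\[\diam(G)\le\left(1+\sqrt{\frac2{g-1}}\right)\frac n\delta+6g .\]
Consequently $c_g=1+\sqrt{2/(g-1)}$ for every $g\ge g_0$.
\end{theorem}

The coefficient is irrational unless $2(g-1)$ is a square. We have not computed $g_0$, and the cases $4\le g<g_0$ remain open. Since the formula gives Dankelmann's value at $g=3$, we propose

\begin{conjecture}
$c_g=1+\sqrt{2/(g-1)}$ for every $g\ge3$.
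\end{conjecture}

Section~\ref{sec:prune} proves an approximate form of Theorem~\ref{th:main}, and shows that a sparse cut causes a definite loss. Away from sparse cuts, most consecutive distance layers are almost completely joined, and Section~\ref{sec:smooth} describes this structure. Section~\ref{sec:dual} puts dual weights on the cuts between layers and uses them to bound the number of arcs that go down. Section~\ref{sec:one} bounds the same number from below, one layer at a time. Section~\ref{sec:opt} compares the two bounds.

The plan of combining distance layers, dual weights and local inequalities follows \cite{CSS}. Our ball-growing arguments are modeled on those of Fox, Keevash and Sudakov \cite{FKS}, and the counting of arc lengths in Lemma~\ref{lm:basic}\ref{b:edges} is due to Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY}. We use two results without proof.

\begin{theorem}\cite{FKS}\label{th:FKS}
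Let $r\ge3$. A digraph with no cycle of length at most $r$ and with $\nu$ non-adjacent pairs of vertices can be made acyclic by deleting at most $800\nu/r^2$ arcs.
\end{theorem}

\begin{theorem}\cite{ABCGZ}\label{th:AB}
A digraph in which all out-degrees are positive has a cycle of length at most $2\sum_v\frac1{\deg^+(v)+1}$.
\end{theorem}

\section{Layers and the Chain Construction}\label{sec:layers}

Throughout the paper
\[k=g-1,\qquad \theta=\sqrt{2/k},\qquad s=\frac\theta{1+\theta},\qquad\text{so that}\quad(1-s)^2=\frac{ks^2}2 .\]

The chain mentioned above is built as follows. Let $\delta\ge2$ and $m=k\delta+2$. A block has vertex set $\mathbb Z_m$ and arcs from $x$ to $x+1,\dots,x+\delta$. Its girth is $g$, and the distance from $0$ to $-1$ is $g$. To join a block to the next one, delete the arc $(-1,1)$ of the first and the arc $(-2,0)$ of the second, and exchange their heads. The chain is $\delta$-regular, has girth at least $g$, and has diameter at least $(g+1)\frac nm-1$.

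For the upper bound, let $G$ be as in Theorem~\ref{th:main}, with vertex set $V$ and diameter $D$. Fix a vertex of eccentricity $D$. The \emph{layer} $L_i$ consists of the vertices at distance $i$ from it, and $P_i=L_0\cup\dots\cup L_i$. We use only that the layers are non-empty and that every arc goes up by at most one layer.

We measure sets of vertices in units of $\delta$, and sets of arcs or pairs in units of $\delta^2$. Thus $|X|$ is the number of vertices of $X$ divided by $\delta$, degrees are at least $1$, and $\int_Xf=\frac1\delta\sum_{x\in X}f(x)$. Replacing every vertex by $t$ independent copies preserves the layering, the girth, the Eulerian property and all measures. So we may choose sets of prescribed measure and replace sums by integrals, with a total error that tends to $0$ as $t\to\infty$ for fixed $G$ and $k$. We omit these errors.

Let $e(X,Y)$ be the measure of the arcs from $X$ to $Y$. Since $G$ is Eulerian, we can put $\phi(X)=e(X,V\setminus X)=e(V\setminus X,X)$. Write $\ell_i=|L_i|$ and $F_i=\phi(P_i)$. Given a linear order, a \emph{feedback arc} is an arc that goes against it. Let $\beta(Z)$ be the least measure of the feedback arcs over all orders of $Z$. We write $x_+=\max(x,0)$. Asymptotic notation refers to $k\to\infty$ and is uniform in $G$.

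\begin{lemma}\label{lm:basic}
The following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{b:moon} $F_i\le\ell_i\ell_{i+1}$ and $\ell_{i-1}+\ell_i+\ell_{i+1}\ge1$.
\item\label{b:beta} $\beta(Z)\le400|Z|^2/k^2$.
\item\label{b:edges} If $Y\subseteq Z$, then $e(Y,Y)\le|Y|\sqrt{2\phi(Z)+4\beta(Z)}$.
\item\label{b:closed} If $1\le|Z|\le k/40$, then $\phi(Z)\ge\frac14$.
\item\label{b:grow} If $p,z_0>0$ and $z_jz_{j+1}>p(z_0+\dots+z_j)$ for $0\le j<T$, then $z_0+\dots+z_T>pT^2/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b:moon} The arcs leaving $P_i$ go from $L_i$ to $L_{i+1}$. Counting the arcs with tail in $L_i$ gives $\ell_i\le F_{i-1}+\ell_i^2+F_i$. Part \ref{b:beta} follows from Theorem~\ref{th:FKS}.

\ref{b:edges} Order $Z$ optimally. Arcs of measure at most $\phi(Z)+\beta(Z)$ leave a final segment, and as many enter it. So every cut of the order is crossed, in the two directions together, by at most $\phi(Z)+2\beta(Z)$. Let the length of an arc be the measure of the part of $Y$ between its ends. The arcs inside $Y$ then have total length at most $|Y|(\phi(Z)+2\beta(Z))$. Those of length at most $x$ have measure at most $x|Y|$, so the total length is at least $e(Y,Y)^2/(2|Y|)$.

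\ref{b:closed} In an optimal order, arcs of measure at least $\frac12$ leave the final segment of measure $1$. Each is a feedback arc or leaves $Z$, and $\beta(Z)\le\frac14$.

\ref{b:grow} Put $y_j=z_0+\dots+z_j$. Then $y_1>p$, and $y_{j+2}\ge y_j+2\sqrt{py_j}\ge(\sqrt{y_j}+\sqrt p/2)^2$ for $1\le j\le T-2$.
\end{proof}

The \emph{gain} of the run of layers $(a,b]$ is
\[\Gamma(a,b)=\sum_{a<i\le b}(1-\ell_i).\]
We have to show that the average gain per layer is at most $s$. If the two lowest layers of a run have total measure more than $2$, discarding both increases the gain. Repeat this as long as possible and then discard one more layer. A run of gain more than $4$ is thereby \emph{trimmed} to a run $(a,b]$ with $\ell_a\ell_{a+1}\le1$, and its gain drops by at most $1$. The top of a run is trimmed in the same way.

\section{Constructions that Beat the Chain}\label{sec:constr}

\noindent\textit{Proof of Theorem~\ref{th:lower}.}
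In this proof we count vertices and arcs in the ordinary way. Let $\eta<\delta$ be the largest integer with $k\eta(\eta+1)\le2(\delta-\eta)^2$, and put $\ell=\delta-\eta$. Then $1\le\eta<\ell$. Maximality gives $\theta(\ell-1)<\eta+\frac32$, which implies the stated bound on $\ell$.

There are $\eta(\eta+1)/2$ pairs $(x,t)$ with $1\le x\le\ell$, $1\le t\le\eta$ and $x+t>\ell$. Assign to them integers $J(x,t)\ge k$ with sum $\ell^2$. On $\mathbb Z\times\{1,\dots,\ell\}$, join $(i,x)$ to
\begin{enumerate}[label={\upshape(\Alph*)}]
\item every vertex $(i+1,y)$;
\item $(i,x+t)$, for $1\le t\le\eta$ with $x+t\le\ell$;
\item $(i-J(x,t),\,x+t-\ell)$, for $1\le t\le\eta$ with $x+t>\ell$.
\end{enumerate}
All in-degrees and out-degrees equal $\ell+\eta=\delta$. Every cycle contains an arc of type (C), and hence at least $k$ arcs of type (A). Each cut between consecutive layers is crossed by $\ell^2$ arcs in either direction.

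Keep the layers $1,\dots,w$, where $w$ is large. At each of the two ends, match the $\ell^2$ outgoing arcs with the $\ell^2$ incoming arcs. Suppose an arc leaving $u$ is matched with an arc entering $u'$. Take a new copy of the cycle of length $g$ with every vertex blown up to $\delta$ vertices, delete one of its arcs $(a,b)$, and add $(u,b)$ and $(a,u')$. The resulting digraph is connected and $\delta$-regular, and its girth is at least $g$. It has $w\ell+2\ell^2g\delta$ vertices, and the distance from layer $1$ to layer $w$ is $w-1$.\hfill$\qed$

\section{Pruned Layers}\label{sec:prune}

In the construction, a layer of measure $1-\eta$ forces the last vertices of the preceding layer to send down arcs of measure about $\eta^2/2$. In general, vertices that merely pass such arcs on can hide this effect. The next lemma removes them.

\begin{lemma}\label{lm:prune}
Let $0<4\sigma\le\alpha\le\frac14$, $T=\lfloor\alpha/(4\sigma)\rfloor$ and $p=16\alpha/T^2=O(\sigma^2/\alpha)$. Let $\Lambda_{a+1},\dots,\Lambda_b$ be disjoint subsets of $V$ with no arc from $\Lambda_i$ to $\Lambda_j$ for $j\ge i+2$. Let $\Lambda$ be their union and $\beta\ge\beta(\Lambda)$. Then there are an index $i_0\in[a,b-1]$ and a set $M$ with $\Lambda_b\subseteq M\subseteq\bigcup_{i>i_0}\Lambda_i$ such that
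\begin{align}
e(\Lambda\setminus M,M)&\le\beta+\alpha^2+p\sum_{i>i_0-T}|\Lambda_i\setminus M|,\label{eq:in}\\
\sum_{i=i_0+3}^b\Bigl(\sigma\bigl(1-|M\cap\Lambda_i|\bigr)-\frac{\sigma^2}2\Bigr)_+&\le\beta+e(M\setminus\Lambda_b,V\setminus M).\label{eq:out}
\end{align}
\end{lemma}

\begin{proof}
Fix an optimal order $\prec$ of $\Lambda$ and start with $S=\Lambda$. For $v\in S$, let $z_i$ be the measure of $\{x\in S\cap\Lambda_i:x\succeq v\}$. For $j<b$, let $Q$ be the union of these sets over $i\le j$. If $Q\neq\emptyset$ and
\[z_jz_{j+1}\le p(z_{j-T+1}+\dots+z_j),\]
delete $Q$ from $S$. Repeat this while some pair $v,j$ allows it. For the final $S$ put $m_i=|S\cap\Lambda_i|$. Let $i_0$ be the largest $i\in(a,b)$ with $m_im_{i+1}<\alpha^2$, or $i_0=a$ if there is none. Let $M$ be the part of $S$ above $\Lambda_{i_0}$.

When $Q$ is deleted, the non-feedback arcs from $Q$ to the rest of $S$ end in $\Lambda_{j+1}$ and have measure at most $z_jz_{j+1}$. They can end in $M$ only if $j\ge i_0$. Also $e(S\setminus M,M)\le\alpha^2$. This proves \eqref{eq:in}.

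For $v\in M\cap\Lambda_h$ and $i\ge h$, let $a_i(v)$ be the measure of the vertices $x\succeq v$ of $M$ in layers up to $i$. No further deletion is possible, so Lemma~\ref{lm:basic}\ref{b:grow} gives
\begin{equation}\label{eq:depth}
a_i(v)>\alpha\qquad\text{if }h+T\le i\le b .
\end{equation}
Put $\eta_i=1-m_{i+1}$. Let $\ex(v)$ be the measure of the out-neighbors of $v$ that are not later vertices of $M$. For $h\le i<b$,
\begin{equation}\label{eq:ex}
\ex(v)\ge1-a_{h+1}(v)\ge\eta_i-a_i(v).
\end{equation}
For $i_0+2\le i<b$, define a weight on the vertices of $M$ in layers up to $i$ by
\[w_i(v)=\begin{cases}(\eta_i-a_i(v))_+&\text{if }\eta_i\le2\sigma/\alpha\text{ and }a_i(v)\le\sigma,\\
\sigma/\alpha&\text{if }\eta_i>2\sigma/\alpha\text{ and }a_i(v)\le\alpha\eta_i,\\0&\text{otherwise.}\end{cases}\]
These vertices have measure at least $m_{i-1}+m_i\ge2\alpha$, so $\int w_i\ge(\sigma\eta_i-\sigma^2/2)_+$. A positive weight $w_i(v)$ is at most $\eta_i-a_i(v)$ and at most $2\sigma/\alpha$, and it requires $a_i(v)\le\alpha$.

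We claim that $\sum_iw_i(v)\le\ex(v)$. If only one weight is positive, use \eqref{eq:ex}. Otherwise $a_{h+1}(v)\le\alpha$, so $\ex(v)\ge\frac34$, while by \eqref{eq:depth} the sum is at most $2\sigma T/\alpha\le\frac12$. Integrating over $M\setminus\Lambda_b$ gives \eqref{eq:out}.
\end{proof}

\begin{lemma}\label{lm:acyclic}
Fix $\eps>0$. If $|Z|\le(1-\eps)k$ and $\phi(Z)\le2$, then $\beta(Z)=o(1)$.
\end{lemma}

\begin{proof}
Here the implied constants depend on $\eps$. Put $\rho=\lfloor\eps k/4\rfloor$. Take $v\in Z$, and let $\Lambda_i$ be the set of vertices at distance $i$ from $v$ in $G[Z]$. By averaging, some run of $\lfloor k^{0.8}\rfloor$ indices in $(\rho,k-\rho]$ has gain $\Omega(k^{0.8})$ with respect to these layers. Trim its bottom to get a run $(a,b]$. Apply Lemma~\ref{lm:prune} with $\sigma=k^{-0.7}$ and $\alpha=k^{-0.2}$, and put $U_v=(\Lambda_0\cup\dots\cup\Lambda_b)\setminus M$.

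By Lemma~\ref{lm:basic}\ref{b:beta}, the right side of \eqref{eq:in} is $O(k^{-0.4})$. Suppose that $i_0=a$. Then
\[\phi(Z\setminus U_v)\le\phi(Z)+e(U_v,M)\le2+|\Lambda_a||\Lambda_{a+1}|+o(1)\le4,\]
and \eqref{eq:out} bounds the gain by $O(k^{0.7})$, a contradiction. Hence $i_0>a$ and $e(U_v,Z\setminus U_v)=O(k^{-0.4})$. The set $U_v$ contains the out-ball of radius $\rho$ about $v$. As $b\le k-\rho$ and the girth exceeds $k$, it meets the in-ball of radius $\rho$ only in $v$.

Start with the partition $\{Z\}$. As long as some part $Y$ has a vertex $v$ whose two balls each meet $Y\setminus\{v\}$ in measure at least $k^{0.7}$, split $Y$ into $Y\cap U_v$ and $Y\setminus U_v$, and delete the arcs from the first set to the second. There are at most $k^{0.3}$ splits, so we delete $O(k^{-0.1})$.

Let $Y'$ be a non-empty subset of a final part, and $v\in Y'$. One of the two balls of radius $\rho$ about $v$ in $G[Y']$ has measure $O(k^{0.7})$, say the out-ball. By Lemma~\ref{lm:basic}\ref{b:grow}, a smaller out-ball $X$ satisfies $e(X,Y'\setminus X)=O(k^{-1.3})|X|$. Delete these arcs and continue with $Y'\setminus X$. Treating all parts in this way, we delete $O(k^{-0.3})$. Every remaining cycle lies in one of the balls $X$, and by Lemma~\ref{lm:basic}\ref{b:beta} these cycles are destroyed by deleting another $O(k^{-0.3})$.
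\end{proof}

\begin{lemma}\label{lm:approx}
Fix $\eps,K>0$ and put $\sigma=K/\sqrt k$. Let $0<b-a\le(1-\eps)k$, and let $W\subseteq P_a$ satisfy $\phi(W)\le1$ and $|P_a\setminus W|\le k^{3/4}$. Then
\[\Gamma(a,b)\le\frac{\phi(W)+o(1)}\sigma+\frac{\sigma(b-a)}2 .\]
\end{lemma}

\begin{proof}
Fix $\alpha\le\frac14$, and let $T=O(\sqrt k)$ and $p=O(1/(\alpha k))$ be as in Lemma~\ref{lm:prune}; the implied constants depend on $K$. Call a run of at most $T$ layers \emph{heavy} if its measure exceeds $k^{3/4}$. Assume first that $(a,b]$ contains no heavy run. We may assume that the gain is positive and, after trimming the top, that $F_b\le1$. Lemma~\ref{lm:acyclic} then gives $\beta(P_b\setminus W)=o(1)$.

Put $b_0=b$. While $b_t>a$, apply Lemma~\ref{lm:prune} to the sets $L_i\setminus W$, $0\le i\le b_t$. Denote the resulting index by $b_{t+1}$ and the resulting set by $M_t$, and put $U_t=P_{b_t}\setminus M_t$. Let $I_t$ be the run $(\max(a,b_{t+1}),b_t]$. All arcs leaving $U_t$ end in $M_t$, so \eqref{eq:in} gives
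\begin{equation}\label{eq:Ut}
\phi(U_t)\le\alpha^2+o(1)+p\sum_{i\in I_t}|L_i\setminus M_t|,
\end{equation}
except that $\phi(W)$ must be added on the right in the last step.

Suppose that none of the steps $t,\dots,t+4$ is the last. The set $U_t\setminus U_{t+4}$ contains three consecutive layers, so it has measure at least $1$. If the layers of $I_t\cup\dots\cup I_{t+4}$ had measure at most $\min(\frac k{40},\frac1{20p})$, then \eqref{eq:Ut} would give $\phi(U_t\setminus U_{t+4})<\frac14$, contrary to Lemma~\ref{lm:basic}\ref{b:closed}. Hence there are $O(1/\alpha)$ steps. By \eqref{eq:out},
\[\sum_{i\in I_t}\Bigl(\sigma(1-\ell_i)+\sigma|L_i\setminus M_t|-\frac{\sigma^2}2\Bigr)\le\phi(U_t)+o(1).\]
Sum over $t$, using \eqref{eq:Ut} and $p\le\sigma$. We get $\sigma\Gamma(a,b)-\sigma^2(b-a)/2\le\phi(W)+O(\alpha)+o(1)$.

If there are heavy runs, take a maximal family of disjoint ones. Each has gain at most $T-k^{3/4}$. Each remaining piece of $(a,b]$ has gain $O(\sqrt k)$, by the previous case applied after trimming its bottom. So $\Gamma(a,b)<0$. As $\alpha$ is arbitrary, the lemma follows.
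\end{proof}

From now on, $c$ is a sufficiently small positive absolute constant and $\gamma=c^3$.

\begin{definition}
An index $i\in[k,D-k]$ is \emph{weak} if
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{w:big} $\Gamma(a,i)<-10\sqrt k$ for some $a\in[i-k/2,i]$, or
\item\label{w:cut} $\phi(U)<1-\gamma$ for some $U$ with $P_{i-\lfloor k^{2/3}\rfloor}\subseteq U\subseteq P_i$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:window}
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{c:all} For fixed $0<\lambda\le1$, every run of at most $\lambda k$ layers has gain at most $(\sqrt\lambda+o(1))\sqrt{2k}$.
\item\label{c:weak} If $i$ is weak and $k$ is large, then $\Gamma(a,a+k)\le(1-\gamma/4)\sqrt{2k}$ for at least $\gamma^2k/400$ values $a\in[i-k,i]$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{c:all} For $\lambda<1$, trim the bottom and use Lemma~\ref{lm:approx} with $W=P_a$ and $K=\sqrt{2/\lambda}$. For $\lambda=1$, split off $\eps k$ layers and let $\eps\to0$.

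\ref{c:weak} If \ref{w:big} holds, then \ref{c:all} gives $\Gamma(a,a+k)<0$ for all $a\in[i-k,i-k/2]$. Otherwise the set $U$ in \ref{w:cut} satisfies $|P_i\setminus U|\le k^{3/4}$. Put $\lambda=\gamma^2/400$. By Lemma~\ref{lm:approx} with $W=U$ and $K=\sqrt2$, the run $(i,i+\lceil(1-\lambda)k\rceil]$ has gain at most $(1-\gamma/2+o(1))\sqrt{2k}$. For $a\in[i-\lambda k,i]$, the rest of $(a,a+k]$ consists of two runs of at most $\lambda k$ layers, and \ref{c:all} applies to them.
\end{proof}

As $ks=(1-o(1))\sqrt{2k}$, part \ref{c:all} already gives $c_g\le1+(1+o(1))\theta$. To remove the $o(1)$ we prove the following statement, whose error term does not depend on $B-A$.

\begin{theorem}\label{th:stretch}
Let $A<B$, and suppose that $[A-k,B+2k]\subseteq[k,D-k]$ contains no weak index. Then
\[\sum_{A\le a<B}\bigl(\Gamma(a,a+k)-ks\bigr)\le o(k^{3/2}).\]
\end{theorem}

\section{Smooth Layers}\label{sec:smooth}

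We assume the hypothesis of Theorem~\ref{th:stretch} until its proof is complete. By Corollary~\ref{cor:window}\ref{c:all} we may assume $B-A\ge k$. Unspecified sums run over the layers within distance $k^{2/3}$ of $[A,B+k]$. The constants in $O(\cdot)$ do not depend on $c$, while $o(\cdot)$ may depend on it.

Since no index is weak, $\ell_i\ell_{i+1}\ge F_i\ge1-\gamma$, and
\begin{equation}\label{eq:runs}
|\Gamma(a,b)|=O(\sqrt k)\qquad\text{whenever }0\le b-a\le2k.
\end{equation}
Call layer $i$ \emph{normal} if $|\ell_i-1|\le c$. If one of two consecutive layers is not normal, then one of them has measure $x>1+c$, and the two together have measure at least $x+(1-\gamma)/x\ge2+c^2/2$. Hence
\begin{equation}\label{eq:pair}
\ell_i+\ell_{i+1}-2\ge\begin{cases}-2\gamma&\text{if both layers are normal,}\\ \frac{c^2}5(\ell_i+\ell_{i+1})&\text{otherwise.}\end{cases}
\end{equation}
If both are normal, the arcs missing from $L_i$ to $L_{i+1}$ have measure $\ell_i\ell_{i+1}-F_i\le3c$.

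\begin{definition}
A layer is \emph{smooth} if all layers within distance $5$ of it are normal. A \emph{gap} is a maximal run of non-smooth layers. An arc is \emph{far} if it goes down by at least $5$ layers, and \emph{near} otherwise. A \emph{relay} is a vertex of a gap, or a vertex of a smooth layer whose out-degree along near arcs is less than $\frac12$. A vertex of $L_i$ is \emph{out-rich} if its out-neighbors in $L_{i+1}$ have measure at least $\frac1{12}$, and \emph{in-rich} if its in-neighbors in $L_{i-1}$ have measure at least $\frac1{12}$.
\end{definition}

Let $R$ be the set of relays and $r_i=|R\cap L_i|$. Put $\mu_i=\ell_i\ell_{i+1}-F_i$ if $i$ is smooth, and $\mu_i=0$ otherwise. In a smooth layer $i$ we have $r_i\le3\mu_i\le9c$, and the vertices that are not out-rich have measure at most $2\mu_i$. So do the vertices of $L_{i+1}$ that are not in-rich. A gap has at least $11$ layers. By \eqref{eq:runs} and \eqref{eq:pair} it has $O(\sqrt k/c^2)$ layers, which is less than $k^{2/3}$.

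For smooth layers $h<i$ with no smooth layer between them, let $\tau(h,i)=1$ if $i=h+1$, and otherwise let $\tau(h,i)$ be three times the measure of the gap between them. Extend $\tau$ additively to all smooth $h<i$, and put $\tau(h,h)=0$. By \eqref{eq:pair}, $\tau(h,i)\ge i-h$.

We say that a vertex $z$ \emph{floods} a layer by time $t$ if the vertices of that layer within distance $t$ from $z$ have measure at least $\frac1{12}$. If layers $i$ and $i+1$ are normal and $z$ floods $L_i$ by time $t$, then $z$ reaches all but $36c$ of $L_{i+1}$ by time $t+1$. A non-relay in $L_h$ floods one of the six layers $L_{h-4},\dots,L_{h+1}$ by time $1$.

\begin{lemma}\label{lm:travel}
Let $z\in L_h\setminus R$ and let $x\in L_i$ be in-rich, where $h\le i-3$ and the layers $i-2,i-1,i$ are smooth. The distance from $z$ to $x$ is at most $\tau(h,i)+5$, and at most $\tau(h,i)$ if $z$ is out-rich.
\end{lemma}

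\begin{proof}
Put $d=0$ if $z$ is out-rich and $d=5$ otherwise. Then $z$ floods $L_{h+1}$ by time $d+1$. We show by induction that $z$ floods every smooth layer $j'>h$ by time $\tau(h,j')+d$. The lemma follows by taking $j'=i-2$ and two more steps.

Let $j$ be the smooth layer preceding $j'$. Then $z$ floods $L_{j+1}$ by time $\tau(h,j)+d+1$, so we may assume that there is a gap between $j$ and $j'$, of measure $m$. One step later $z$ has reached a set $X_0\subseteq L_{j+2}$ with $|L_{j+2}\setminus X_0|\le36c$. Let $X_t$ be the set of vertices within distance $t$ from $X_0$, and let $\lambda_t$ be the measure of the vertices of the gap at distance exactly $t$. As $j'-1$ is not weak,
\[1-\gamma\le\phi\bigl(P_{j+2}\cup(X_t\cap P_{j'-1})\bigr)\le72c+\lambda_t\lambda_{t+1}+2|X_{t+1}\cap L_{j'}| .\]
While $|X_{t+1}\cap L_{j'}|<\frac1{12}$, this forces $\lambda_t+\lambda_{t+1}\ge1$, which can happen for at most $2m$ values of $t$. So $L_{j'}$ is flooded by time $\tau(h,j)+d+2m+3\le\tau(h,j')+d$.
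\end{proof}

\section{Duality}\label{sec:dual}

Group the layers into pairs $\{2t-1,2t\}$. Both members of a pair are \emph{active} if all layers within distance $20$ of the pair are normal; otherwise both are \emph{inactive}. All layers within distance $15$ of an active layer are smooth. Put
\[u_j=\ell_j-(1-s),\qquad\chi(u)=\min(u^2,s|u|),\qquad q_j=\chi(u_j)+sr_j,\qquad Q_j=\sum_{|i-j|\le10}\Bigl(q_i+\frac{\mu_i}k\Bigr).\]
The last two quantities measure the local deviation from the construction of Section~\ref{sec:constr}. The following lemma is proved in Section~\ref{sec:one}.

\begin{lemma}\label{lm:marks}
For every active $j$ there are a set $X_j\subseteq L_{j-1}\setminus R$ of measure $O(c)$, a number $1\le\Delta_j=O(k^{0.6})$, and a set of \emph{marked} arcs of measure $O(s)$ with tails in $L_{j-1}\setminus R$, each called \emph{primary} or \emph{secondary}, such that the following hold.
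\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{m:type} Every marked arc is far or goes from $X_j$ to $R$.
\item\label{m:delay} The tail of every marked arc is within distance $\Delta_j$ from an in-rich vertex of $L_{j-1}$.
\item\label{m:prim} The tails of the primary arcs have measure at most $4s$. The primary arcs whose tail is not in-rich have measure $O(k^{-0.1}\mu_{j-2}/\Delta_j)$.
\item\label{m:val} Let $\val_j$ be the measure of the primary arcs plus $\frac34$ of the measure of the secondary arcs. Then
\[\val_j\ge\frac{s^2}2-su_j+\frac{q_j}4-k^{-1.1}(\ell_j-\ell_{j-2})-o(Q_j).\]
\end{enumerate}
\end{lemma}

Give layer $j$ the weight $\omega_j=\frac1k\#\{a\in[A,B):a<j\le a+k\}$. Give the cut between $L_i$ and $L_{i+1}$ the dual weight
\[y_i=\begin{cases}1&\text{if $i$ and $i+1$ are smooth and }A\le i+1<B,\\
3m&\text{if $i$ is the top layer of a gap of measure $m$ and }A\le i+1\le B+k,\\0&\text{otherwise.}\end{cases}\]

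\begin{lemma}\label{lm:dual}
We have
\[k\sum_{j\text{ \rm active}}\omega_j\val_j\le\sum_iy_iF_i+O(|R|)+o\Bigl(\sum_i\mu_i\Bigr)+o(k).\]
\end{lemma}

\begin{proof}
The \emph{descent} of an arc is the total dual weight of the cuts that it crosses downward. Since $G$ is Eulerian, the total descent of all arcs is $\sum y_iF_i$. We extend the marked arcs to arc-disjoint trails, so that a trail belonging to $j$ has descent close to $k\omega_j$ or more.

At every relay, match the incoming arcs with the outgoing arcs. If all layers within distance $4$ of the relay are smooth, we require that every near arc coming from a relay or from one of the sets $X_j$ is matched with a far arc. This is possible because the tails of such arcs have measure $O(c)<\frac12$.

Let $j$ be active with $\omega_j>0$, and put $i_*=\max(j-1-k,A-1)$. Starting with a marked arc of $j$, follow the matchings. Stop on reaching a layer at most $i_*$, or a non-relay in a higher layer. In the second case we say that the trail \emph{lands}. Every trail starts at a non-relay and has only relays as interior vertices, so the trails are finite and arc-disjoint.

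We claim that every arc of such a trail ends in a layer at most $j-4$, except for a near first arc, which ends in $R$ by \ref{m:type}. Argue by induction along the trail. A far arc starts in a layer at most $j$, so it ends in a layer at most $j-5$. A near arc other than the first either starts in a layer at most $j-11$ or, by the matching rule, follows a far arc. This proves the claim.

Define the \emph{shortfall} of a trail as $k\omega_j$ minus its descent. The number $k\omega_j$ counts the $i\in[i_*,j-2]$ with $i+1<B$. A trail that does not land crosses all cuts $i\in[i_*,j-2]$ downward. The weight of the top cut of a gap is at least the number of cuts touching the gap. So such a trail has no positive shortfall.

Suppose a trail of length $l$ starts at $x$ and lands at $z\in L_h$. Then $h\le j-4$. Its descent is at least $\tau(h,j-1)-(j-B)_+$, while $k\omega_j\le k-(j-B)_+$. By Lemma~\ref{lm:travel} and \ref{m:delay} we can return from $z$ to $x$, and the resulting closed walk has length at least $k+1$. Hence
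\begin{equation}\label{eq:short}
\text{shortfall}\le k-\tau(h,j-1)\le l-1+5\cdot[z\text{ is not out-rich}]+\Delta_j\cdot[x\text{ is not in-rich}],
\end{equation}
where $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. We add up the shortfalls in four parts.

\emph{Arcs between relays.} A landing trail has $(l-2)_+$ arcs inside $R$, each joining layers at distance at most $k$. Cover these pairs of layers by runs of at most $2k$ layers with smooth end layers, using each layer $O(1)$ times. The vertex set of such a run has $\phi=O(1)$, and $\beta=O(1)$ by \eqref{eq:runs}. By Lemma~\ref{lm:basic}\ref{b:edges}, the terms $(l-2)_+$ add up to $O(|R|)$. This also covers the whole shortfall of the trails with $l\ge3$ and $x$ in-rich.

\emph{Secondary trails.} Apart from $(l-2)_+$, each has shortfall $O(k^{0.6})$. This is at most the unused amount $k\omega_j/4$, except for $O(k^{0.6})$ values of $j$. These contribute $O(k^{1.2}s)=o(k)$.

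\emph{Primary trails with $x$ not in-rich.} Apart from $(l-2)_+$, they contribute $O(k^{-0.1}\sum\mu_i)$, by \ref{m:prim}.

\emph{Primary trails with $x$ in-rich and $l\le2$.} The shortfall is at most $6$. It can be positive only if the head $v$ of the first arc is a relay or is not out-rich, and these vertices have measure at most $|R|+2\sum\mu_i$. Fix such a $v\in L_i$. Any trail through $v$ has $j\ge i$. Let $j'\ge i+5$ be the least active index, if there is one, such that an in-rich $x'\in L_{j'-1}$ has an arc to $v$. Our trail lands at $v$ or at an out-neighbor of $v$, so $h\le j'-4$. The closed walk through $x'$, $v$ and $z$ gives $\tau(h,j'-1)\ge k-6$. By the first inequality of \eqref{eq:short}, the shortfall is not positive if $j\ge j'+6$. So only $11$ values of $j$ matter for $v$, and by \ref{m:prim} the total is $O(s)(|R|+\sum\mu_i)$.
\end{proof}

\section{Counting in One Layer}\label{sec:one}

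\subsection{The smallest out-degrees}

For a digraph $H^+$, let $\psi(t)$ be the integral of the out-degree over a set of measure $t$ with smallest out-degrees, minus $t^2/2$. A final segment of an optimal order shows that $\psi(t)\le\beta(H^+)$. For a single layer, Theorem~\ref{th:FKS} bounds this by $O(k^{-2})$. For an exact result we need a bound that vanishes in the extremal case.

\begin{lemma}\label{lm:layer}
Let $k$ be large. Let $H\subseteq H^+$ be digraphs on a set $Z$ with $\frac12\le|Z|\le2$, and let $H^+$ have no cycle of length at most $k/10$. Let $s/2\le\eta\le2s$, $E_0\ge0$, $\zeta\in\mathbb R$ and $E=E_0+\zeta_+\le k^{-0.9}$. Suppose that $f:Z\to[0,\infty)$ satisfies
\[d^+_H\ge\eta-f,\qquad\int_Zf\le\frac{\eta^2}2+E_0,\qquad\int_Y(d^-_H-d^+_H-f)\le\zeta|Y|+E_0\quad\text{for all }Y\subseteq Z.\]
Then $\psi(\eta)\le k^{-1.1}E$ and $\zeta\ge-16E_0$.
\end{lemma}

\begin{proof}
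Take an optimal order of $H^+$, and put $\beta=\beta(H^+)=O(k^{-2})$. Let $J$ be an interval of measure $\eta$, and $Y$ the set of vertices after it. Let $\nu(J)$ be the measure of the pairs $x\prec x'$ in $J$ for which $(x,x')$ is not an arc of $H$. Then
\[\frac{\eta^2}2+\nu(J)-\int_Jf-\beta\le e_H(J,Y)\le e_H(Z\setminus Y,Y)\le\beta+\int_Yf+\zeta|Y|+E_0,\]
and therefore
\begin{equation}\label{eq:nu}
0\le\nu(J)\le2E_0+2\beta+\zeta|Y|.
\end{equation}

\noindent\underline{Case 1.} $E\le k^{-1.8}$. Put $E'=E+\beta=O(k^{-1.8})$. The \emph{separation} of two vertices is the measure of the interval between them. Call $x\prec x'$ a \emph{missing pair} if their separation is at most $\eta/2$ and $(x,x')$ is not an arc of $H$. By \eqref{eq:nu}, the missing pairs meeting an interval of measure $\eta$ have measure $O(E')$. Call a vertex \emph{typical} if its partners in missing pairs have measure at most $\eta/100$. The other vertices have measure $O(E'/\eta^2)=O(kE')=o(\eta)$.

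Typical vertices $x\prec x'$ with separation in $[\eta/20,\eta/2]$ are joined by a path of length $2$ from $x$ to $x'$. Hence, for any separation at least $\eta/20$, they are joined by a path of length $O(\sqrt k)$.

Cut the order into $O(\sqrt k)$ intervals of measure between $\eta/20$ and $\eta/10$. In each, choose a vertex $v$ whose partners have measure $O(E'/\eta)$; it is typical. In $H^+$, the out-ball of radius $k/40$ about $v$ contains the out-neighbors of $v$ and all typical vertices at least $\eta/20$ after $v$. By the girth condition, the out-ball of radius $k/20$ contains no in-neighbor of $v$ and no typical vertex at least $\eta/20$ before $v$. So the two balls differ only in atypical vertices and partners of $v$, of measure $O(kE')$. Some two consecutive spheres between them have measure $O(E')$. Hence the arcs leaving some intermediate ball have measure $O(E'^2)$. Delete these arcs, for every chosen $v$.

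Divide $Z$ into classes according to membership in the intermediate balls. Every remaining cycle lies in one class. Two typical vertices with separation more than $\eta/2$ lie in different classes. So the non-adjacent pairs inside classes have measure $O(E'/\eta)+O(kE'\cdot\eta)=O(\sqrt kE')$. Applying Theorem~\ref{th:FKS} to each class, we obtain
\[\beta=O(\sqrt kE'^2+k^{-1.5}E')=O(k^{-1.3})(E+\beta).\]
Thus $\psi(\eta)\le\beta\le k^{-1.1}E$.

\noindent\underline{Case 2.} $E>k^{-1.8}$. Put $h=k^{-1.1}E$ and suppose that $\psi(\eta)>h$. List the vertices by increasing out-degree in $H^+$, and let $d(t)$ be the out-degree at position $t$. Let $t_0<\eta$ be the largest $t\le\eta$ with $\psi(t)\le ht/(2\eta)$. Let $S$ be the initial part of the list of measure $t_0$, and put $K=H^+-S$. For $0<y\le\eta-t_0$,
\[y\bigl(d(t_0+y)-t_0\bigr)\ge\psi(t_0+y)-\psi(t_0)+\frac{y^2}2\ge\frac{hy}{2\eta}+\frac{y^2}2 .\]
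For $y=\eta-t_0$ the middle expression is at least $(h+y^2)/2$, so $d(\eta)-t_0\ge\sqrt h$. Hence the out-degree in $K$ at position $t_0+y\le\eta$ is at least $\frac y2+\frac h{2\eta}$, and at all later positions it is at least $\sqrt h$.

Let $m$ be the measure of the vertices $x$ with $d^+_K(x)\le\eta/4$. Each has out-degree at least $3\eta/4-f(x)$ into $S$ in $H$. Therefore
\[\frac{3\eta m}4\le\int_Zf+\int_Sd_H^-\le2\int_Zf+\int_Sd_H^++E=O(\eta^2+E).\]
It follows that
\[\int_K\frac1{d_K^+}\le2\ln\Bigl(1+\frac{\eta^2}h\Bigr)+\frac m{\sqrt h}+\frac8\eta=O\Bigl(\sqrt k+\frac{k^{0.05}}{\sqrt E}+k^{1.05}\sqrt E\Bigr)=O(k^{0.95}).\]
By Theorem~\ref{th:AB}, $K$ has a cycle of length $O(k^{0.95})$, a contradiction.

In both cases $\beta\le E$. If $\zeta<0$, then $E=E_0$, and \eqref{eq:nu} for the first interval $J$, where $|Y|\ge\frac14$, gives $\zeta\ge-16E_0$.
\end{proof}

\subsection{Marking the arcs}\hfill

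\noindent\textit{Proof of Lemma~\ref{lm:marks}.}
Put $i=j-1$. Let $w\le2\mu_{j-2}$ be the measure of the vertices of $L_i$ that are not in-rich. Let $W_t$ be the set of vertices of $L_i$ at distance $t$ from the set of its in-rich vertices. Put $n_0=\lceil k^{0.4}\rceil$ if $w\le k^{-0.3}$, and $n_0=\lceil k^{0.6}\rceil$ otherwise. By averaging, there is a $\Delta=\Delta_j\in[1,2n_0]$ with
\begin{equation}\label{eq:xi}
\xi:=|W_\Delta||W_{\Delta+1}|\le\frac{w^2}{n_0^2}\le k^{-1.1}w,\qquad\text{and also}\qquad\Delta s\min(w,s)=O(k^{-0.1}w).
\end{equation}
Let $Z=(W_0\cup\dots\cup W_\Delta)\setminus R$ and $H=G[Z]$. All marked arcs will have tails in $Z$, which gives \ref{m:delay}. Form $H^+$ on $Z$ by joining $x$ to $x'\ne x$ whenever the distance from $x$ to $x'$ in $G$ is at most $10$. It has no cycle of length at most $k/10$. Put
\[\eta=1-|L_j\setminus R|=s-u_j+r_j=O(c).\]

Call an arc with tail in $Z$ \emph{eligible} if it is far or ends in $R$. If $x\in Z$ has a near arc going down to a non-relay, then $x$ floods $L_i$ by time $10$, so $d^+_{H^+}(x)\ge\frac1{12}-O(c)>\eta$. Hence, if $d^+_{H^+}(x)<\eta$, every arc from $x$ is eligible or ends in $L_j\setminus R$, in $Z$ or in $W_{\Delta+1}$. Note that $e(Z,W_{\Delta+1})\le\xi$.

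If $\eta\le0$, let $X_j=\emptyset$, mark nothing, and put $\psi=0$. Otherwise let $X_j$ be a set of measure $\eta$ with smallest out-degrees in $H^+$, and put $\psi=\psi(\eta)_+=O(k^{-2})$. At each vertex of $X_j$ select as many eligible arcs as possible, up to out-degree $\eta$. By the previous paragraph, the selected arcs have measure at least
\[\int_{X_j}(\eta-d^+_{H^+})-\xi\ge\frac{\eta^2}2-\psi-\xi .\]
If $\eta\le4s$, mark them as primary; then \ref{m:prim} follows from \eqref{eq:xi}. If $\eta>4s$, mark as many of them as possible, up to measure $2s\eta$, as secondary. In the three cases, $\val_j+\psi+\xi$ is at least $0$, $\eta^2/2$ and $3s\eta/2$, respectively. In each case this bound is at least
\begin{equation}\label{eq:main}
\frac{s^2}2+s(\eta-s)+\frac{\chi(\eta-s)}2\ \ge\ \frac{s^2}2-su_j+\frac{q_j}4,
\end{equation}
where we used $\chi(u_j)\le\chi(\eta-s)+2sr_j$. Note that $\xi=o(Q_j)$. Put $\zeta=\ell_j-\ell_{j-2}=u_j-u_{j-2}$.

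\noindent\underline{Case 1.} $Q_j\ge k^{-1.95}$. Then $\psi=o(Q_j)$. As $k^{-1.1}|u|\le k^{-2}+k^{-0.2}\chi(u)$ for all $u$, also $k^{-1.1}|\zeta|=o(Q_j)$. So \ref{m:val} holds.

\noindent\underline{Case 2.} $Q_j<k^{-1.95}$. Put $\bar\mu=\sum_{|t-j|\le10}\mu_t$. Now $\bar\mu$, $|\zeta|$ and $|\eta-s|$ are all $O(k^{-0.95})$. By \eqref{eq:main}, it suffices to achieve
\begin{equation}\label{eq:goal}
\val_j\ge\frac{\eta^2}2-k^{-1.1}\zeta-O(k^{-1.1}\bar\mu).
\end{equation}
Keep primary arcs of measure exactly $\eta^2/2-\psi-\xi$. Let $\kappa$ be the measure of the far arcs from $Z$ that are not primary. If $\kappa\ge1/k$, mark a measure $1/k$ of them as secondary, and \eqref{eq:goal} holds. Otherwise mark all of them as secondary.

The near arcs going down from $L_i$ have measure $O(\bar\mu)$. Indeed, let $(x,z)$ be such an arc, with $z\in L_{i-t}$. If $t=1$, then the arc $(z,x)$ is missing. Let $2\le t\le4$. If $z$ had out-degree at least $\frac23$ into the next layer and $x$ had in-degree at least $\frac23$ from the previous layer, there would be a path of length $t$ from $z$ to $x$, and so a short cycle. Hence $x$ or $z$ lies in a fixed set of measure $O(\bar\mu)$.

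Let $f(x)$ be the out-degree of $x\in Z$ into the complement of $Z\cup(L_j\setminus R)$. Then $d_H^+\ge\eta-f$. Since $r_j$ and $|L_i\setminus Z|$ are $O(\bar\mu)$, we get $\int_Zf\le\eta^2/2+\kappa+O(\bar\mu)$. In-degrees equal out-degrees in $G$, so for $Y\subseteq Z$,
\[\int_Yd_H^-+\ell_{j-2}|Y|-\mu_{j-2}\le\int_Y(d^+_H+f)+\ell_j|Y| .\]
Thus Lemma~\ref{lm:layer} applies with $E_0=\kappa+O(\bar\mu)$, and gives $\psi\le k^{-1.1}(\zeta+17E_0)$. Hence
\[\val_j=\frac{\eta^2}2-\psi-\xi+\frac{3\kappa}4\ge\frac{\eta^2}2-k^{-1.1}\zeta+\Bigl(\frac34-17k^{-1.1}\Bigr)\kappa-O(k^{-1.1}\bar\mu),\]
which implies \eqref{eq:goal}.\hfill$\qed$

\section{Optimization}\label{sec:opt}

\noindent\textit{Proof of Theorem~\ref{th:stretch}.}
We use the global variables
\[S=-\sum_j\omega_ju_j,\qquad N=\sum_{j\text{ inactive}}\ell_j,\qquad\Phi=\sum_{j\text{ active}}\omega_jq_j+s\sum_{j\text{ inactive}}\omega_j\ell_j .\]
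The sum in Theorem~\ref{th:stretch} equals $kS$, so we must show that $S\le o(\sqrt k)$. We have $\sum\omega_j=B-A$. Consecutive weights $\omega_j$ differ by at most $1/k$, and they are equal outside two runs of $O(k)$ layers. By \eqref{eq:runs}, shifting the weights by $O(1)$ layers in a sum whose terms are $O(s(1+\ell_j))$ therefore changes it by $o(1)$. By \eqref{eq:pair}, every inactive pair has measure at least $1$.

We first bound $\sum\omega_j\val_j$ from below. Every inactive pair is within distance $O(1)$ of a pair containing a layer that is not normal, and the latter pair is also inactive. As $\gamma=c^3$, \eqref{eq:pair} gives a constant $c'\in(0,\frac14)$, depending only on $c$, such that
\[\sum_{j\text{ inactive}}\omega_j\Bigl(\frac{s^2}2-su_j\Bigr)\le-s\sum_{j\text{ inactive}}\omega_j(\ell_j-1)\le-c's\sum_{j\text{ inactive}}\omega_j\ell_j+o(1).\]
Sum Lemma~\ref{lm:marks}\ref{m:val} with the weights $\omega_j$. The terms $k^{-1.1}(\ell_j-\ell_{j-2})$ telescope along runs of active layers, and leave $O(k^{-1.1})(1+\sum_{j\text{ inactive}}\omega_j)=o(\Phi+1)$. The terms $o(Q_j)$ add up to $o(\Phi+1+\frac1k\sum\mu_i)$. Hence
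\begin{equation}\label{eq:lower}
\sum_{j\text{ active}}\omega_j\val_j\ge\frac{s^2}2(B-A)+sS+\frac{c'}2\Phi-o\Bigl(\frac1k\sum_i\mu_i\Bigr)-o(1).
\end{equation}

Next we evaluate the upper bound of Lemma~\ref{lm:dual}. The top cuts of the gaps contribute $O(N)$ to $\sum y_iF_i$, since they lie between normal layers. For the other cuts of positive weight, use $F_i\le\frac12(\ell_i^2+\ell_{i+1}^2)-\mu_i$ and $\ell_j^2=\frac{ks^2}2+2(1-s)u_j+u_j^2$. The numbers $\mu_i$ that do not appear in this way add up to $O(N+k)$. So the terms $o(\frac1k\sum\mu_i)$ in Lemma~\ref{lm:dual} and \eqref{eq:lower} are absorbed by the terms $-\mu_i/k$, up to an error $o(N/k+1)$. Since $|R|\le N+\sum_{j\text{ active}}r_j$, we obtain
\begin{equation}\label{eq:compare}
sS+\frac{c'}2\Phi\le\frac{2(1-s)}k\sum_{A\le j<B}u_j+O\Bigl(\frac1k\Bigr)\Bigl(N+\sum_{j\text{ active}}(u_j^2+r_j)\Bigr)+o(1).
\end{equation}
For active $j$ we have $u_j^2+r_j\le q_j/s$. So the layers with $\omega_j\ge k^{-1/4}$ contribute $O(k^{-1/4})\Phi$ to the middle term on the right. There are $O(k^{3/4})$ other layers, of total measure $O(k^{3/4})$, and they contribute $o(1)$. Finally, by \eqref{eq:runs},
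\[S+\sum_{A\le j<B}u_j=\frac1k\sum_{t=1}^k\Bigl(\sum_{A\le j<A+t}u_j-\sum_{B\le j<B+t}u_j\Bigr)=O(\sqrt k).\]
Thus \eqref{eq:compare} yields $\bigl(s+2(1-s)/k\bigr)S\le o(1)$, that is, $S\le o(\sqrt k)$.\hfill$\qed$

\medskip
\noindent\textit{Proof of Theorem~\ref{th:main}.}
We may assume $D>5k$. Let $I$ be the set of the $D-5k$ integers in $[2k,D-3k)$. Choose a maximal set of weak indices with mutual distances more than $k$, and let $m$ be its size. Call $a\in I$ \emph{spoiled} if it is within distance $4k$ of a chosen index.

The unspoiled indices are more than $3k$ away from every weak index. They form at most $m+1$ intervals, and Theorem~\ref{th:stretch} applies to each. There are $O(mk)$ spoiled indices, and each satisfies $\Gamma(a,a+k)-ks\le o(\sqrt k)$ by Corollary~\ref{cor:window}\ref{c:all}. The intervals $[i-k,i]$ belonging to the chosen indices are disjoint, and all but $O(1)$ of them lie in $I$. By Corollary~\ref{cor:window}\ref{c:weak}, for large $k$,
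\[\sum_{a\in I}\bigl(\Gamma(a,a+k)-ks\bigr)\le(m+1)\,o(k^{3/2})-(m-O(1))\frac{\gamma^3}{1600}k^{3/2}\le O(k^{3/2}).\]
Every layer belongs to at most $k$ of the runs $(a,a+k]$, so the left side is at least $k(1-s)(D-5k)-k\frac n\delta$. Since $1/(1-s)=1+\theta$,
\[D\le(1+\theta)\frac n\delta+5k+O(\sqrt k)\le(1+\theta)\frac n\delta+6g .\]
Letting $\delta\to\infty$ in Theorem~\ref{th:lower} gives $c_g\ge1+\theta$, and so $c_g=1+\theta$.\hfill$\qed$

\end{document}
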